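# Worst-case cutoff for the Metropolis random transposition chain converging to the Ewens distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mixing time, from the worst starting permutation, of the Metropolis chain on $S_n$ that proposes random transpositions and converges to the Ewens distribution with parameter $1/\theta$. For every fixed $\theta\ne1$ there is cutoff at $\max\{\frac1{2\theta},\frac{1+\theta}4\}\,n\log n$, with window of order $n$. Jiang proved cutoff from the identity. For $\theta>1$ the identity turns out not to be the worst start: an $n$-cycle takes longer by the factor $(1+\theta)/2$. We also find the limit profile from the identity for every $\theta$, and in the worst case for $\theta<1$.

## 1. Introduction

The Ewens distribution tilts the uniform measure on $S_n$ by an exponential of the number of cycles. The uniform measure is the equilibrium of the random transposition walk, which has cutoff at $\frac12n\log n$ by Diaconis and Shahshahani [4]. Teyssier [15] found its Poisson limit profile, and Jain and Sawhney [7] explained the profile in terms of untouched cards. See [16] for recent extensions. These are random walks on a group, so the starting point plays no role.

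The Metropolis rule turns the random transposition walk into a chain with Ewens equilibrium. Hanlon [6] diagonalized its projection to cycle types with Jack polynomials, and Diaconis and Hanlon [3] began the study of its mixing time. Jiang [8] proved cutoff from the identity at $\frac12(\theta^{-1}\vee1)n\log n$. This chain is not a random walk on the group, and its projection describes it only when the initial law is invariant under conjugation. We know of no earlier sharp result for general starting permutations.

In this paper we prove cutoff in the worst case for all $\theta\neq1$. In place of Jack polynomials we use the fact that the chain commutes with conjugation, and we bound its spectrum on each isotypic component of that action.

Several tools are borrowed. Lemma 3.1 adapts the local-to-global argument of Kaufman and Oppenheim [9] and Alev and Lau [1]. Lemma 3.2 follows the induction of Lee and Yau [11] and Gao and Quastel [5]. The averaging in Section 4 is a replacement lemma of the kind used for hydrodynamic limits [10]. Following a growing set of well-mixed points is in the spirit of Matthews [12], and small and large cycles are treated separately in [2].

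## 2. Metropolis walk from an arbitrary starting point

Fix $\theta\in(0,\infty)\setminus\{1\}$. As in [8], the Ewens parameter is $\alpha=1/\theta$:
$$\pi(\sigma)=\frac{\alpha^{\ell(\sigma)}}{\alpha(\alpha+1)\cdots(\alpha+n-1)},$$
where $\ell(\sigma)$ is the number of cycles. Put $a=1\wedge\theta$ and $b=1\wedge\theta^{-1}$. Let $c_{xy}(\sigma)=b$ if $x$ and $y$ lie in the same cycle of $\sigma$, and $c_{xy}(\sigma)=a$ otherwise. The chain $P$ picks a uniform pair $\{x,y\}$ and moves from $\sigma$ to $\sigma(xy)$ with probability $c_{xy}(\sigma)$. It is reversible for $\pi$. Set
$$\rho=\frac{4ab}{a+b}=\frac{4(1\wedge\theta)}{1+\theta},\qquad \gamma=\min\{2a,\rho\},\qquad k_x(s)=\Big\lfloor\frac nx(\log n+s)\Big\rfloor .$$
Thus $1/\gamma=\max\{\frac1{2\theta},\frac{1+\theta}4\}$.

**Theorem 2.1.**

1. The chain has worst-case cutoff at $\gamma^{-1}n\log n$ with window $n$:
$$\lim_{s\to\infty}\limsup_{n\to\infty}\max_{\sigma}\|P^{k_\gamma(s)}(\sigma,\cdot)-\pi\|_{\rm TV}=0,$$
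$$\lim_{s\to-\infty}\liminf_{n\to\infty}\max_{\sigma}\|P^{k_\gamma(s)}(\sigma,\cdot)-\pi\|_{\rm TV}=1 .$$
2. The same two limits hold for the chain started at an $n$-cycle, with $k_\rho(s)$ in place of $k_\gamma(s)$.

Write $\Delta(x,y)$ for the total variation distance between Poisson laws of means $x$ and $y$.

**Theorem 2.2.** Let $\sigma_n\in S_n$ have $(\phi+o(1))n$ fixed points, and let $k=k_{2a}(s)$ with $s\in\mathbb R$ fixed.

1. The distance between the laws of the cycle type under $P^k(\sigma_n,\cdot)$ and under $\pi$ tends to $\Delta(\alpha+\phi e^{-s},\alpha)$. In particular,
$$\|P^k(\mathrm{id},\cdot)-\pi\|_{\rm TV}\to\Delta(\alpha+e^{-s},\alpha).$$
2. If $\theta<1$, then $\|P^k(\sigma_n,\cdot)-\pi\|_{\rm TV}\to\Delta(\phi(\alpha+e^{-s}),\phi\alpha)$, and
$$\max_\sigma\|P^k(\sigma,\cdot)-\pi\|_{\rm TV}\to\Delta(\alpha+e^{-s},\alpha).$$

**Remarks.** (1) Theorem 2.2(1) contains the main theorem of [8].

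(2) The two rates have a simple meaning. View $\sigma$ as a set of arrows $x\to\sigma(x)$, and measure time in units of $n$ steps. A fixed point disappears at rate $2a$. The cycle containing a typical arrow changes quickly, so that arrow sees the average acceptance probability $\bar c=2ab/(a+b)$ and disappears at rate $\rho=2\bar c$. For $\theta>1$ this rate is the smaller one, and the cycle type does not detect it.

(3) For $\theta>1$ we obtain the worst-case location and window, but not the profile. We expect it to be $\Delta(1+e^{-s},1)$.

Sections 3–6 contain the proofs.

## 3. Preliminaries on variance and entropy

Constants $C,c>0$ may change from line to line. They depend only on $\theta$ and on the parameter $\beta$ of Section 5. We work on $S_m$, or on $S_G$ with $|G|=m\geq 2$. Expectations and norms of functions refer to its Ewens measure. Put
$$Hf(\sigma)=\frac2m\sum_{\{x,y\}}c_{xy}(\sigma)\big(f(\sigma)-f(\sigma(xy))\big),$$
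$$\mathcal E(f)=\langle f,Hf\rangle=\frac1m\sum_{\{x,y\}}\mathbb E\big[c_{xy}|f(\sigma(xy))-f(\sigma)|^2\big].$$
On $S_n$ we have $P=I-H/(n-1)$. Let $X_t$ be the continuous-time chain with generator $-H$, and $\mu_t$ its law.

For a set $A$ of points, let $\sigma_A\in S_A$ be the first-return permutation. Given the values of $\sigma$ outside $A$, the permutation $\sigma_A$ determines $\sigma$ and has the Ewens law on $S_A$. Moves at pairs in $A$ act on $\sigma_A$ in the usual way, with the usual acceptance probabilities. We call this *contraction*. Let $E_A$ be conditional expectation given the values outside $A$. Then
$$H=\frac{2(a+b)}m\sum_{\{x,y\}}(I-E_{\{x,y\}}).\tag{3.1}$$

Let $\mathcal H_d$ be the space of functions invariant under conjugation by all permutations that fix $d$ given *marked* points.

**Lemma 3.1.** We have $\operatorname{Var}f\le C\mathcal E(f)$. If $A$ is a uniform set of $r$ points, the average of $\|f-E_Af\|_2^2$ is at most $C\frac rm\mathcal E(f)$. For $0<s\le1$,
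$$\operatorname{tr}\big(e^{-sH}|_{\mathcal H_d}\big)\le d!\,(C/s)^{2d}e^{C/s}.\tag{3.2}$$

*Proof.* Let $e,e'$ be two distinct uniformly chosen arrows of an Ewens permutation in $S_r$, with $r\ge3$. We first show that, for every function $g$,
$$\tfrac12\mathbb E(g(e)-g(e'))^2\ge(1-\epsilon_r)\operatorname{Var}g(e),\qquad 0\le\epsilon_r<1,\quad \epsilon_r\le C/r^2.\tag{3.3}$$
The graph of compatible arrows is connected, so we may take $\epsilon_r<1$.

Put $w_{xy}=\alpha^{\mathbf 1[x=y]}$. Then $e=(x,y)$ with probability $w_{xy}/(r(r+\alpha-1))$. For $x\neq x'$ and $y\ne y'$, the pair $(x,y),(x',y')$ has probability
$$\frac{w_{xy}w_{x'y'}}{r(r-1)(r+\alpha-1)(r+\alpha-2)},$$
multiplied by $\alpha$ if the two arrows form a 2-cycle. Suppose $\mathbb Eg(e)=0$ and put $h=wg$. Inclusion–exclusion gives $\sum_{x\ne x',y\ne y'}h_{xy}h_{x'y'}\le\sum h_{xy}^2$, and the 2-cycles add at most $|\alpha-1|\sum h_{xy}^2$. Hence $\mathbb Eg(e)g(e')\le Cr^{-2}\mathbb Eg(e)^2$, which proves (3.3).

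Let $\Omega_j$ be the set of partial permutations with $j$ arrows, with the law of $j$ uniformly chosen arrows of an Ewens permutation. Let $U_j:L^2(\Omega_j)\to L^2(\Omega_{j+1})$ average over the deletion of one arrow, and put $K_{j+1}=U_jU_j^*$. Let $w$ be a random element of $\Omega_{j-1}$, and let $e,e'$ be two further arrows. Then
$$\langle f,(I-U_j^*U_j)f\rangle=\frac j{2(j+1)}\mathbb E\big(f(w\cup e)-f(w\cup e')\big)^2,$$
$$\langle f,(I-K_j)f\rangle=\mathbb E\operatorname{Var}(f(w\cup e)\mid w).$$
By contraction and (3.3), for $1\le j\le m-2$,
$$I-U_j^*U_j\ge\tfrac j{j+1}(1-\epsilon_{m-j+1})(I-K_j).$$

Restrict these operators to functions invariant under relabelling the unmarked points. Let $n_j$ be the number of orbits on $\Omega_j$. The operators $U_j^*U_j$ and $K_{j+1}$ have the same nonzero eigenvalues, and $K_k$ has rank at most $n_{k-1}$. Iterating the last inequality shows that, for $i>n_{k-1}$, the $i$th smallest eigenvalue of $I-K_{m-1}$ is at least $ck/(m-1)$.

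A function on $S_m$ lifts isometrically to $\Omega_{m-1}$, and by (3.1) the form $\mathcal E$ becomes that of $(a+b)(m-1)(I-K_{m-1})$. So the $i$th smallest eigenvalue of $H$ on $\mathcal H_d$ is at least $ck$ whenever $i>n_{k-1}$.

Taking $d=m$ and $k=1$ gives the Poincaré inequality. Applying it to $\sigma_A$ and averaging over $A$ gives the second assertion.

Finally, the trace in (3.2) is at most $\sum_kn_kq^k$ with $q=e^{-cs}$. An orbit is determined by the following data:

- the partial injection sending each mark to the next mark along the arrows, with at most $2^dd!$ choices;
- at most $2d$ lengths of paths that begin or end at a mark;
- two partitions, listing the unmarked paths and the unmarked cycles.

Thus $\sum_kn_kq^k\le2^dd!(1-q)^{-2d}\prod_{i\geq1}(1-q^i)^{-2}$, which gives (3.2). ∎

**Lemma 3.2.** For $f\ge0$ we have $\operatorname{Ent}(e^{-tH}f)\le e^{-ct}\operatorname{Ent}f$.

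*Proof.* We may assume $f>0$. Put $\psi(p,q)=(p-q)\log(p/q)$ and
$$\mathcal D=\sum_{\{x,y\}}\mathbb E[c_{xy}\psi(f(\sigma),f(\sigma(xy)))]=m\langle Hf,\log f\rangle.$$
It suffices to show that the best constant in $\operatorname{Ent}f\le\kappa_m\mathcal D$ satisfies $\kappa_m\le C/m$. Let $f_x(y)=\mathbb E[f\mid\sigma(x)=y]$. We claim that
$$\sum_x\operatorname{Ent}f_x\le C\mathcal D/m.\tag{3.4}$$
Given this, condition on $\sigma(x)$, contract, and average over $x$. This gives $\kappa_m\le\frac{m-2}m\kappa_{m-1}+C/m^2$, whence $\kappa_m\le C/m$.

By Jensen's inequality, $\operatorname{Ent}f_x$ is at most the mean of $\psi(f_x(y),f_x(y'))$, where $y,y'$ are independent copies of $\sigma(x)$. Each value of $\sigma(x)$ has probability of order $1/m$. One move changes $\pi$ by a bounded factor, so $\mathbb E[f((yy')\sigma)\mid\sigma(x)=y]$ is within a constant factor $C_0$ of $f_x(y')$.

If $f_x(y)/f_x(y')\notin[1/(2C_0),2C_0]$, this and the convexity of $\psi$ give
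$$\psi(f_x(y),f_x(y'))\le C\,\mathbb E[\psi(f(\sigma),f((yy')\sigma))\mid\sigma(x)=y].$$
These terms contribute at most $C\mathcal D/m$ to (3.4). The others contribute at most $C\sum_x\operatorname{Var}\sqrt{f_x}$.

To bound the last sum, form $\sigma'$ by removing $x$ from its cycle and reinserting it so that $\sigma'(x)=y'$. The permutation with $x$ removed is independent of $\sigma(x)$. Minkowski's inequality therefore gives
$$\operatorname{Var}\sqrt{f_x}\le\mathbb E\big(\sqrt{f(\sigma)}-\sqrt{f(\sigma')}\big)^2.$$
Put $w=\sigma^{-1}(y')$. If $\sigma'\neq\sigma$, then $\sigma'=\sigma(xw)(\sigma^{-1}(x)\,w)$, where the last factor is omitted if $x$ is fixed by $\sigma$ or $\sigma'$. Each edge of the transposition graph is used by boundedly many triples $(\sigma,x,w)$, each of weight at most $C\pi(\sigma)/m$. So the sum is at most $C\mathcal E(\sqrt f)\le C\mathcal D/m$. ∎

The next lemma returns us to discrete time.

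**Lemma 3.3.** Let $k\asymp n\log n$, $J=\lceil n^{0.95}\rceil$, $t=k/(n-1)$ and $t_0=(k-J)/(n-1)$. Suppose there is a measure $\nu\le\mu_{t_0}$ of mass at least $1-\epsilon$, with $\nu\le B\pi$ for a fixed $B$. Then $\|\mu_0P^k-\mu_t\|_{\rm TV}\le\epsilon+o(1)$.

*Proof.* Write $\mu_{t_0}=\sum_jp_j\mu_0P^j$ with Poisson weights $p_j$. Split $\nu=\sum\nu_j$ with $0\le\nu_j\le p_j\mu_0P^j$. Keep only the indices with $|j-(k-J)|\le n^{0.6}$, losing mass $o(1)$. Then
$$\mu_0P^k\ge\sum_j\nu_jP^{k-j},\qquad \mu_t\ge\sum_j\nu_je^{-J(I-P)}.$$
By (3.1), the spectrum of $P$ lies in $[-\min(\theta,\theta^{-1}),1]$. Hence $\|P^{k-j}-e^{-J(I-P)}\|_{2\to2}\le Cn^{-0.35}$.

The densities $g_j$ of the $\nu_j$ are nonnegative, so $\sum\|g_j\|_2^2\le B^2$ and $\sum\|g_j\|_2\le CBn^{0.3}$. The two minorants thus differ by $o(1)$ in $L^1$, and each has mass at least $1-\epsilon-o(1)$. ∎

## 4. Results from representation theory

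Conjugation makes $L^2(\pi)$ a unitary representation of $S_m$ that commutes with $H$. The *level* of an irreducible representation $\lambda$ is $d=m-\lambda_1$. Let $\Pi_d$ project onto the isotypic components of level $d$, and put $\hat d=\sum_dd\,\Pi_d$. Write $\lambda^*$ for $\lambda$ without its first row. We use four standard facts [13, 14].

- **(R1)** The sum of all transpositions acts on $\lambda$ as the sum of its contents. Hence $\frac1m\sum_{\{x,y\}}(I-(xy))$ acts as a scalar $d'$ with $\max\{d/2,\,d(1-d/m)\}\le d'\le d$.
- **(R2)** The eigenvalues of $\sum_{y\ne x}(xy)$ are contents of boxes of $\lambda$, so they lie in $[-d,m-1]$.
- **(R3)** The space of vectors fixed by $S_{m-j}$ is zero for $j<d$, and has dimension $\binom jd\dim\lambda^*$ for $d\le j\le m/2$. Also $\dim\lambda\le\binom md\dim\lambda^*$.
- **(R4)** Restriction to $S_{m-1}$ lowers the level by $0$ or $1$.

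Say that $A$ *separates* $x$ and $y$ if the orbits $x,\sigma x,\dots$ and $y,\sigma y,\dots$ both meet $A$, and first do so at different points. This event depends only on the values of $\sigma$ outside $A$. Two given points of an Ewens permutation share a cycle with probability $a/(a+b)$. So contraction gives
$$E_Ac_{xy}=\bar c\quad\text{when $A$ separates $x$ and $y$.}\tag{4.1}$$

Given $L$, call a point *short* if its cycle has length at most $L$. Call a pair $\{x,y\}$ *long* if neither point is short and, when they share a cycle, both arcs between them are longer than $L$. This property is preserved by $\sigma\mapsto\sigma(xy)$. A uniform set of $r$ points separates a long pair with probability at least $1-2e^{-rL/m}$.

**Proposition 4.1.** On functions of level $d\ge1$,
$$H\ge cd\qquad\text{and}\qquad H\ge\frac\rho2\,d\,\big(1-C(d/m)^{1/5}\big).$$

*Proof.* Let $f$ be $\lambda$-isotypic with $\|f\|_2=1$. Let $\Phi(\sigma)$ be the vector $(f(g\sigma g^{-1}))_{g\in S_m}$ in the right regular representation, with normalized counting measure. Its values are $\lambda$-isotypic, and
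$$\Phi(h\sigma h^{-1})=h\Phi(\sigma),\qquad\mathbb E|\Phi|^2=1,\qquad\mathcal E(\Phi)=\mathcal E(f).$$
Put
$$\Psi_{xy}=\tfrac12(I-(xy))\Phi,\qquad\delta_{xy}=\tfrac2m|\Psi_{xy}|^2,\qquad\delta_x=\sum_{y\ne x}\delta_{xy}.$$
By (R1), $\sum_{\{x,y\}}\delta_{xy}=d'|\Phi|^2$. Set $\epsilon=(d/m)^{1/5}$ and $L=\epsilon^2m$. Split $\mathcal E(\Phi)=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1$ collects the long pairs.

*Step 1: long pairs.* Let $\tau=(xy)$, $v=\Phi(\sigma)$ and $v'=\Phi(\sigma\tau)$. Then $\Phi(\tau\sigma)=\tau v'$. Decomposing into the two eigenspaces of $\tau$ gives
$$|v'-v|^2+|\tau v'-v|^2\ge2|\Psi_{xy}(\sigma)|^2+2|\Psi_{xy}(\sigma\tau)|^2 .$$
Multiply by $c_{xy}/m$, sum over long pairs and take expectations. Since $\tau\sigma=\sigma(\sigma^{-1}x\ \ \sigma^{-1}y)$, each term on the left gives $\mathcal E_1$. By reversibility the two terms on the right contribute equally. Hence
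$$\mathcal E_1\ge\mathbb E\sum_{\rm long}c_{xy}\delta_{xy}.\tag{4.2}$$
The same argument over all pairs gives $\mathcal E(f)\ge(a\wedge b)d'$, which proves the first assertion. For the second we may assume that $\epsilon$ is small and that $\mathcal E(f)\le\rho d$.

*Step 2: short points.* Put $W=\mathbb E\sum_{x\text{ short}}\delta_x$. We claim that
$$\mathcal E_2\ge2aW-C\epsilon d.\tag{4.3}$$
We have $\delta_x=\langle\Phi,B_x\Phi\rangle$, where $B_x=\frac1m\sum_{y\neq x}(I-(xy))$. By (R2), $0\le B_x\le1+d/m$. Therefore
$$(1+d/m)|v-v'|^2\ge(1-\epsilon)\delta_x(\sigma)-\epsilon^{-1}\delta_x(\sigma\tau).\tag{4.4}$$
Each merge contributes to $\mathcal E_2$ as much as the reverse split, so
$$\mathcal E_2\ge\frac{2a}m\,\mathbb E\sum_{x\text{ short}}\ \sum_{y\text{ not short}}|v-v'|^2.$$
Given $\sigma\tau$ and $x$, at most $L$ points $y$ make $x$ short in $\sigma$. By reversibility, the last term of (4.4) thus costs at most $CLd/(\epsilon m)=C\epsilon d$. If $\Lambda$ is the number of short points, we obtain
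$$\mathcal E_2\ge2aW-C\epsilon d-\frac{Cd}m\mathbb E[\Lambda|\Phi|^2].$$

Let $w=2^{\#\{\text{cycles of length}\le L\}}$. At least $\Lambda(m-L)/2$ pairs merge a short cycle with another cycle, and each such move divides $w$ by at least 2. At most $mL$ pairs increase $w$, each by a factor at most 4. So $Hw/w\ge c\Lambda-CL$.

Reversibility gives $\mathcal E(F)\ge\mathbb E[F^2Hw/w]$ for every $F$. Taking $F=|\Phi|$ yields $\mathbb E[\Lambda|\Phi|^2]\le C(d+L)$, and (4.3) follows.

*Step 3: averaging the rates.* Let $A$ be a uniform set of $r=\lceil\epsilon^{-3}\rceil$ points. Let $p_{xy}(\sigma)$ be the probability that it separates $x$ and $y$. By (4.1), for each fixed $A$,
$$\big|\mathbb E[\mathbf 1_{A\text{ separates}}(c_{xy}-\bar c)|\Psi_{xy}|^2]\big|\le\mathbb E\big||\Psi_{xy}|^2-|E_A\Psi_{xy}|^2\big|\le2\|\Psi_{xy}\|_2\|\Psi_{xy}-E_A\Psi_{xy}\|_2 .$$
Applying (R1) to the increments of $\Phi$ gives $\frac2m\sum\mathcal E(\Psi_{xy})\le d\,\mathcal E(\Phi)$. Lemma 3.1 and Cauchy–Schwarz now give
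$$\Big|\mathbb E\sum_{\{x,y\}}p_{xy}(c_{xy}-\bar c)\delta_{xy}\Big|\le Cd\sqrt{rd/m}\le C\epsilon d.\tag{4.5}$$

For long pairs, $p_{xy}\ge1-2\epsilon$. The other pairs are of two kinds.

- The points lie in different cycles and one is short. These pairs have $c_{xy}=a$, and their total expected weight $\mathbb E\sum\delta_{xy}$ is at most $W$.
- The points lie in one cycle at distance at most $L$. Averaging the triangle inequality for $(xy)=(xz)(yz)(xz)$ over $z$ gives $\delta_{xy}\le C(\delta_x+\delta_y)/m$. So these pairs have total expected weight at most $CLd/m$.

Thus (4.2) and (4.5) give
$$\mathcal E_1\ge\bar c\,(d'-W)-(a-\bar c)_+W-C\epsilon d.$$
Add (4.3) and use $2a\ge\max\{a,\bar c\}$. The result is $\mathcal E(f)\ge\bar cd-C\epsilon d$. ∎

## 5. Mixing time upper bound

### 5.1. Growing a large cycle

Let $c_0=a/(2(a+b))$, and let $T$ be the first time that $X$ has a cycle of length at least $c_0n$. Before $T$, the drift of $\ell(X_t)$ is at most $(n-1)((a+b)c_0-a)=-a(n-1)/2$. So from every start,
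$$\mathbb ET\le2/a.\tag{5.1}$$

Fix $K\ge1$, condition on the path up to $T$, and measure time by $u=t-T-K$. Let $G_{-K}$ be the set of points of such a cycle. Whenever an accepted move joins $x\in G$ to $y\notin G$, add the whole cycle of $y$ to $G$. Thus $G_u$ is always a union of cycles. Let $u_i$ be the times of these absorptions, $l_i$ their sizes, and $m=|G_u|$.

The *environment* consists of the sets $G_u$, the permutations of their complements, and the points $y$ just mentioned. A pair $x\in G$, $y\notin G$ moves at rate $2a/n$ whatever the permutation of $G$ is. So the environment evolves autonomously. Given the environment, the permutation of $G$ is a Markov chain. Between absorptions its generator is $-\frac mnH$. At time $u_i$, a prescribed path of $l_i$ new points is inserted after a uniform point of $G$.

Let $f_u$ be its conditional density with respect to the Ewens measure on $S_{G_u}$, and put $\bar f_u=\Pi_0f_u$. Insertion of a path of $l$ points acts on densities by
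$$\mathcal If(\eta)=\frac1m\prod_{i=0}^{l-1}(m+\alpha+i)\cdot f(\eta\text{ with the path deleted})\tag{5.2}$$
if $\eta$ contains the path in a cycle longer than $l$, and by $\mathcal If(\eta)=0$ otherwise. The operator $\mathcal I$ is positive, preserves integrals, and commutes with conjugation by $S_G$.

For $\beta>0$ and $u\geq0$, set
$$V_u=\sum_{\text{cycles }\mathcal C\text{ outside }G_u}|\mathcal C|e^{\beta u|\mathcal C|},\qquad Y_u=\sum_{0<u_i\le u}l_ie^{\beta u_il_i}.$$
Call the environment *$\beta$-good* if $V_u\le n/2$ and $Y_u\le n/2$ for all $u\ge0$. In that case $m\ge n(1-\frac12e^{-\beta u})$. From time $\frac1{2\beta}\log n$ on, the complement of $G$ consists of at most $\sqrt n$ fixed points. From time $\frac1\beta\log n$ on, it is empty.

**Lemma 5.1.** If $\beta<2a$, the environment is $\beta$-good with probability at least $1-Ce^{-cK}$.

*Proof.* Each outside point is absorbed at rate at least $2ac_0$, so $\mathbb EV_0\le ne^{-2ac_0K}$. Let $V'=\sum|\mathcal C|^2e^{\beta u|\mathcal C|}$, summed over the outside cycles. Splits outside $G$ decrease $V$, and merges outside $G$ add at most $2aVV'/n$ to its drift. So the drift of $V$ is at most
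$$V'\big(\beta-2am/n+2aV/n\big).$$
The drift of $Y$ is at most $2aV'$.

Choose $\eta>0$ with $\beta=2a(1-3\eta)$. Since $m\ge n-V$, the process $V+\eta Y$ is a supermartingale until it exceeds $\eta n/2$. The maximal inequality finishes the proof. ∎

**Lemma 5.2.** In every environment, $\bar f_u\le C$ for all $u\ge1-K$.

*Proof.* Write the conjugation average of the conditional law as $\alpha^{\ell(\sigma)}h_u(\sigma)/(m-1)!$. Between absorptions, $\partial_uh=-\frac mnHh$. For $\sigma$ with cycle lengths $\lambda_i$, put
$$W_s(\sigma)=\prod_i(1-e^{-s\lambda_i}),\qquad\varphi(\lambda)=\frac\lambda{e^{s\lambda}-1}.$$
Then $\partial_s\log W_s=\sum_i\varphi(\lambda_i)$.

The sum of $W_s(\sigma(xy))/W_s(\sigma)-1$ over merging pairs is $\sum_i(m-\lambda_i)\varphi(\lambda_i)$. Over splitting pairs it is $\sum_i\lambda_i(\varphi(\lambda_i)-\varphi(1))$. Thus
$$-\frac{HW_s}{2W_s}=a\sum_i\varphi(\lambda_i)+(b-a)\sum_i\frac{\lambda_i}m\varphi(\lambda_i)-b\varphi(1).$$
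Let $\epsilon=(ns)^{-1/2}$. Use $\lambda/m\le\epsilon+\lambda^2/(\epsilon m^2)$, $\lambda\varphi(\lambda)\le2/s^2$ and $m\ge c_0n$. The right side is then at most
$$(a+\epsilon)\sum_i\varphi(\lambda_i)-b\varphi(1)+C\epsilon/s.$$

Start $s$ at $1/n$ and $R$ at $1$, and let them evolve by
$$\frac{ds}{du}=\frac{2m}n(a+\epsilon),\qquad\frac{d\log R}{ds}=-\alpha\varphi(1)+\frac{C'\epsilon}s .$$
Since $\varphi(1)\le1/s$, the function $RW_s$ is a supersolution when $C'$ is large. Initially the permutation of $G$ is a single cycle, so $h\le CRW_s$.

Insertions preserve this bound. Indeed, a permutation of $m+l$ points has at most $m+l$ deletable paths of $l$ points. A random relabelling places the prescribed path on a given one with probability $m!/(m+l)!$. Hence the new value of $h$ is at most the largest old value over all such deletions. Deleting a path decreases $W_s$.

Finally, $\int_{1/n}^\infty\epsilon s^{-1}ds=2$, so $R\le C(n(1-e^{-s}))^{-\alpha}$. After one unit of time $s\ge c$, and then $\bar f_u\le Cm^\alpha h_u\le C$. ∎

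### 5.2. A norm adapted to conjugation

Assume from now on that $m\ge n/2$, and fix an integer $D\le n/4$. For $M\subset G$, let $\mathsf A_M$ average over conjugation by the permutations of $G\setminus M$. Define
$$N_\zeta=(1+\zeta)^{-m}\sum_{|M|\le D}\zeta^{|M|}\mathsf A_M,\qquad Z(\zeta,f)=\langle f,N_\zeta f\rangle.$$
The operator $N_\zeta$ has a nonnegative kernel, so $0\le g\le f$ implies $Z(\zeta,g)\le Z(\zeta,f)$.

It also comes from the center of the group algebra. Put $z=\zeta/(1+\zeta)$. By (R3), $N_\zeta$ vanishes on levels above $D$. On $\lambda$ of level $d\le D$ it acts as the scalar
$$\frac{\binom md\dim\lambda^*}{\dim\lambda}\;z^d\;\mathbb P\big(\mathrm{Bin}(m-d,z)\le D-d\big).\tag{5.3}$$
The last factor decreases with $\zeta$. Hence
$$\zeta\,\partial_\zeta N_\zeta\le\hat d\,N_\zeta.\tag{5.4}$$

**Lemma 5.3.** There is a constant $C_1$ such that, for an insertion of $l$ points,
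$$Z(\zeta,\mathcal If)\le\exp\Big(\frac{Cl}n(1+Cn\zeta)^l\Big)\,Z(\zeta e^{C_1l/n},f).$$

*Proof.* Let $M\subset G$ have size $j\le D$, and let $B$ consist of $k$ of the new points. We have $\mathsf A_{M\cup B}\mathcal I=\mathsf A_{M\cup B}\mathcal I\mathsf A_M$. A positive operator $\mathcal T$ that preserves integrals satisfies $\|\mathcal Tg\|_2^2\le\|\mathcal T1\|_\infty\|g\|_2^2$.

After a random relabelling of the points outside $M\cup B$, a given permutation contains the prescribed path with probability at most $\prod_{i=1}^{l-(k\vee1)}(m-j+i)^{-1}$. This is because the position of one point of the path determines the positions of all the others. By (5.2),
$$\|\mathsf A_{M\cup B}\mathcal If\|_2^2\le e^{C_1l(j+1)/n}(Cn)^{(k-1)_+}\|\mathsf A_Mf\|_2^2 .$$
Multiply by $(1+\zeta)^{-m-l}\zeta^{j+k}$ and sum over $M$ and $B$. The sum over $B$ is at most $1+n^{-1}(1+Cn\zeta)^l$. Replacing $\zeta$ by $\zeta e^{C_1l/n}$ in the normalization $(1+\zeta)^{-m}$ costs at most $e^{Cl\zeta}$. ∎

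### 5.3. Mixing in a good environment

Let $\beta\ne\rho$. Put $\gamma_0=\beta\wedge\rho$ and
$$u_*=\begin{cases}\beta^{-1}\log n,&\beta>\rho,\\ (2\beta)^{-1}\log n,&\beta<\rho.\end{cases}$$

**Proposition 5.4.** The following hold uniformly over $\beta$-good environments.

1. If $u-\frac1{2\beta}\log n\to\infty$, then $\|\bar f_u-1\|_1\to0$.
2. If $u-u_*\to\infty$ and $u\le2\gamma^{-1}\log n$, then
$$\|f_u-1\|_1\le C\sum_{d\ge1}\big(Cne^{-\gamma_0u_*-\rho(u-u_*)}\big)^{d/2}+o(1).$$

*Proof.* After time $\frac1{2\beta}\log n$ there are at most $\sqrt n$ insertions, each of one point. For these, $\mathcal I1\le1+\alpha/m$. Hence $\|\mathcal I\|_{2\to2}^2\le1+\alpha/m$ and $\|\mathcal I1-1\|_1\le2\alpha/m$. By the Poincaré inequality, any function $g$ evolved for a time $w$ in this period becomes a function $g_w$ with
$$\|g_w-\mathbb Eg\|_1\le Ce^{-cw}\|g\|_2+Cn^{-1/2}|\mathbb Eg|.\tag{5.5}$$
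The later values of $\bar f$ depend on the current $f$ only through $\bar f$. So (5.5) and Lemma 5.2 prove part 1.

For part 2, take $D=\lfloor n^{1-c_1}\rfloor$ with $c_1\in(0,1/2)$ small. Let $y_u=e^{-B/u}$ for $0<u\le1$, where $B$ is a large constant. For $u\geq1$, continue $y$ by
$$\dot y/y=\gamma_0(1-e^{-\beta u})(1-1/\log n).$$
Put
$$\zeta_u=\frac{y_u}n\exp\Big(-\frac{C_1}n\sum_{0<u_i\le u}l_i\Big),\qquad Z_u=Z(\zeta_u,f_u).$$
Then $\zeta_{u_*}\asymp e^{\gamma_0u_*}/n$. We first show that $Z_{u_*}\le C$. At time $0$ we have $\zeta=0$, so $Z_0=\|\bar f_0\|_2^2\le C$.

*Step 1: insertions.* For large $B$ we have $1+Cy_u\le e^{\beta u}$ for all $u$. By Lemma 5.3, all insertions together multiply $Z$ by at most $\exp(CY_\infty/n)\le C$. Between insertions, (5.4) gives
$$\dot Z\le\Big\langle f_u,N_{\zeta_u}\Big(\frac{\dot y}y\hat d-\frac{2m}nH\Big)f_u\Big\rangle.\tag{5.6}$$

*Step 2: times $u\le1$.* Let $\Theta$ be positive semidefinite and commute with conjugation. Its matrix diagonal is then a nonnegative class function. Writing $f_u$ as a mixture of point masses and using convexity and Lemma 5.2, we get
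$$\langle f_u,\Theta f_u\rangle\le\sum_\sigma f_u(\sigma)\Theta(\sigma,\sigma)\le C\operatorname{tr}\Theta.\tag{5.7}$$
Level $0$ contributes nothing positive to (5.6). On the other levels use $2m\geq n$ and $x\le\frac2ue^{ux/2}$. This gives $\dot Z\le\langle f_u,\Theta f_u\rangle$ with
$$\Theta=\frac2u\,N_{\zeta_u}(I-\Pi_0)\exp\Big(\frac B{2u}\hat d-\frac u2H\Big).$$
Each copy of a representation $\lambda$ of level $d\le D$ contributes $\dim\lambda^*$ dimensions to $\mathcal H_d$. So (5.3), (5.7) and (3.2) give
$$\dot Z\le\frac Cu\sum_{1\le d\le D}\binom md\zeta_u^d\,e^{Bd/(2u)}\operatorname{tr}\big(e^{-uH/2}|_{\mathcal H_d}\big)\le\frac Cue^{C/u}\sum_{d\ge1}\big(Cu^{-2}e^{-B/(2u)}\big)^d .$$
For large $B$ this is bounded on $(0,1]$.

*Step 3: times $u\ge1$.* On levels at most $D$, Proposition 4.1 gives $2H\ge\rho(1-n^{-c})\hat d$. Since $m/n\ge1-e^{-\beta u}$, the right side of (5.6) is nonpositive for large $n$. Thus $Z_{u_*}\le C$.

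*Step 4: truncation.* An insertion of $l$ points raises the relative entropy by at most $\log\|\mathcal I1\|_\infty\le Cl\log n$. Apply Lemma 3.2 with its constant decreased so that $c\le\beta$. Since the environment is good,
$$\operatorname{Ent}f_{u_*}\le Ce^{-cu_*}\log n\,\Big(n+\sum_{u_i>0}l_ie^{cu_i}\Big)\le Ce^{-cu_*}n\log n .$$
Choose $c_1$ so small that this bound and $n\zeta_{u_*}$ are both $o(D)$. Put $g=f_{u_*}\mathbf 1\{f_{u_*}\le e^D\}$. Then
$$\|f_{u_*}-g\|_1\le\frac{\operatorname{Ent}f_{u_*}+1}D=o(1),\qquad\|g\|_2^2\le e^D,\qquad Z(\zeta_{u_*},g)\le C.$$
For $d\le D/2$, the scalar (5.3) is at least $z^d/2$. Hence
$$\|\Pi_dg\|_2^2\le C\big(Cne^{-\gamma_0u_*}\big)^d\qquad(d\le D/2).\tag{5.8}$$

*Step 5: the remaining time.* Evolve the pieces of $g$ from $u_*$ to $u$. The remaining insertions multiply $L^2$ norms by at most $1+o(1)$. By (R4) they never lower the level, and they raise it by at most $\sqrt n\le D/2$ in total.

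For $1\le d\le D/2$, Proposition 4.1 shows that the squared norm of the piece $\Pi_dg$ is multiplied by at most $2C^de^{-\rho d(u-u_*)}$. The levels above $D/2$ end with total norm at most $2e^{D/2-cD(u-u_*)}=o(1)$. The bounded function $\Pi_0g$ is handled by (5.5). Together with (5.8), this proves part 2. ∎

*Proof of the upper bounds in Theorem 2.1, except part 1 for $\theta<1$.* For $\theta>1$ we have $\rho<2a$, so we can choose $\beta\in(\rho,2a)$. Take $u=(\log n+s)/\rho$ with $s$ large. In a good environment, $G_u$ contains all $n$ points. Combine (5.1), Lemma 5.1 and Proposition 5.4(2). For every start and every $t\ge2K+u$,
$$\|\mu_t-\pi\|_{\rm TV}\le C/K+Ce^{-s/2}+o(1).$$

From an $n$-cycle there are no outside points, so the environment is $\beta$-good for every $\beta$. Taking $\beta>\rho$ gives the same bound for all $\theta$.

In both cases, apply Lemma 3.3 with $\nu=\mu_{t_0}\wedge\pi$, and let $s$ and $K$ tend to infinity. ∎

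The remaining case will follow from Theorem 2.2.

## 6. Mixing time lower bound and limit profiles

### 6.1. Surviving arrows

**Lemma 6.1.** For the stationary chain on $S_m$, distinct points $x,y$, and $t\ge1$,
$$\mathbb E\Big(\int_0^t(c_{xy}(X_u)-\bar c)\,du\Big)^2\le Ct^2m^{-1/4}.$$

*Proof.* Take $L=m^{3/4}$, and let $A$ be a uniform set of $\lceil\sqrt m\rceil$ points. Exposing the orbits of $x$ and $y$ step by step shows that the pair fails to be long with probability at most $CL/m$. So $A$ fails to separate it with probability at most $Cm^{-1/4}$.

Put $g=c_{xy}-\bar c$ and $h=e^{-uH}g$. Then $|h|\le1$ and $\mathcal E(h)\le C/u$. Average the identity $\langle g,h\rangle=\langle g,h-E_Ah\rangle+\langle E_Ag,h\rangle$ over $A$. Lemma 3.1 and (4.1) give $\langle g,h\rangle\le Cm^{-1/4}(u^{-1/2}+1)$. Now integrate. ∎

*Proof of the lower bound in Theorem 2.1(2).* Start from an $n$-cycle $\sigma_0$, and put $t=(\log n+s)/\rho$. Let $r_x=\frac2n\sum_{y\ne x}c_{xy}$ be the rate of accepted moves involving $x$. Consider the chain started at $\sigma$ with those moves suppressed. Let $q(\sigma,x)$ be the probability, for this chain, that
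$$\Big|\int_0^t(r_x-\rho)\,du\Big|>n^{-1/10}.$$

Suppose $\sigma\sim\pi$, and condition on $\sigma(x)=x'\ne x$. By contraction, the suppressed chain is the stationary chain on $n-1$ points, run at speed $1-1/n$. Moreover $c_{xy}=c_{x'y}$ for $y\ne x,x'$. Lemma 6.1 therefore gives $\mathbb E_\pi q(\cdot,x)=o(1)$. Since $\sum_xq(\cdot,x)$ is a class function, Lemma 5.2 shows that $\sum_xq(X_1,x)=o(n)$ in probability.

Let $U$ be the set of points in no proposed pair before time 1. Its size has mean $(e^{-2}+o(1))n$ and variance $O(n)$, so $|U|\ge n/10$ with high probability. Let $N$ count the points $x\in U$ that are in no accepted move during $[1,1+t]$ and that satisfy $|\int_1^{1+t}(r_x-\rho)\,du|\le n^{-1/10}$.

On paths with no accepted move involving $x$, the true law has density $\exp(-\int r_x)$ with respect to the suppressed law. For two points $x,y$ the corresponding density is $\exp(-\int(r_x+r_y)+O(t/n))$. Put $w=|U|e^{-\rho t}$. With high probability, conditionally on the path up to time 1,
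$$\mathbb EN=(1+o(1))w,\qquad\mathbb EN(N-1)\le(1+o(1))w^2 .$$
By Chebyshev's inequality, $X_{1+t}$ shares at least $e^{-s}/20$ arrows with $\sigma_0$, except with probability $Ce^s+o(1)$. Under $\pi$ the expected number of shared arrows is at most $C$. Hence
$$\|\mu_{1+t}-\pi\|_{\rm TV}\ge1-Ce^s-o(1).$$

The number of steps taken by time $1+t$ is Poisson, and distance to stationarity is nonincreasing. So the same bound holds for $P^k$ whenever $k\le(n-1)(1+t)-n^{3/4}$. ∎

Since $\gamma=\rho$ for $\theta>1$, this completes Theorem 2.1(1) in that range.

### 6.2. Surviving fixed points

*Proof of Theorem 2.2.* Let $t=\frac1{2a}(\log n+s)+o(1)$. Let $F$ be the set of fixed points of $\sigma_n$ that are in no accepted move before time $t$. A given set of $j$ fixed points lies in $F$ with probability
$$\exp\Big(-\frac{2at}n\Big(j(n-j)+\binom j2\Big)\Big).\tag{6.1}$$
So $|F|$ converges in law to a Poisson variable of mean $\phi e^{-s}$. Given its size, $F$ is uniform among the subsets of the fixed points of $\sigma_n$. Let $\pi^F$ be $\pi$ conditioned to fix $F$, and put $\nu_t=\mathbb E\,\pi^F$.

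Choose $\beta\in(a,2a)$ with $\beta\ne\rho$. If $\theta<1$, then $\rho>2a$, and we take $\beta$ so close to $2a$ that
$$\rho\Big(\frac1{2a}-\frac1{2\beta}\Big)>\frac12 .\tag{6.2}$$
Work on the event that $T\le K$ and the environment is good. Its probability is at least $1-C/K$. Put $u=t-T-K$.

Every point outside $G_u$ has been a fixed point since time $t'=2K+\frac1{2\beta}\log n$. Moves create fixed points at a bounded rate. So the expected number that are created before $t'$ and survive until $t$ is at most $Ct'e^{-2a(1-1/n)(t-t')}=o(1)$. Also $F$ is disjoint from $G_u$. Hence, up to an event of probability $o(1)$, the complement of $G_u$ is exactly $F$.

Letting $K\to\infty$, Proposition 5.4(1) shows that the conjugation averages of $\mu_t$ and $\nu_t$ are at distance $o(1)$. If $\theta<1$, then (6.2) gives $ne^{-\gamma_0u_*-\rho(u-u_*)}\to0$. Proposition 5.4(2) then yields the stronger statement $\|\mu_t-\nu_t\|_{\rm TV}\to0$.

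The density of $\nu_t$ at $\sigma$ depends only on the number of fixed points that $\sigma$ shares with $\sigma_n$. Under $\pi$, a given set of $j$ points is fixed with probability $(1+o(1))(\alpha/n)^j$. So this number is asymptotically Poisson, with mean $\phi\alpha$ under $\pi$ and mean $\phi(\alpha+e^{-s})$ under $\nu_t$.

Similarly, the density of the conjugation average of $\nu_t$ depends only on the total number of fixed points. That number is asymptotically Poisson, with mean $\alpha$ under $\pi$ and mean $\alpha+\phi e^{-s}$ under $\nu_t$. This gives the stated limits in continuous time.

By (6.1), both densities are bounded wherever the number of fixed points is bounded, and this number is tight under $\nu_t$. So Lemma 3.3 applies with arbitrarily small $\epsilon$ and transfers the limits to $P^k$. For part 1 we apply it to the conjugation average of the initial law.

From the identity, $P^k(\mathrm{id},\cdot)$ is itself invariant under conjugation, so its distance from $\pi$ equals that of the cycle types. For the maximum in part 2, take maximizing starts and pass to subsequences along which the proportion of fixed points converges. Poisson thinning gives $\Delta(\phi(\alpha+e^{-s}),\phi\alpha)\le\Delta(\alpha+e^{-s},\alpha)$, and the identity attains equality. ∎

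For $\theta<1$ we have $\gamma=2a$. Letting $s\to\pm\infty$ in Theorem 2.2(2) completes the proof of Theorem 2.1. ∎

## References

[1] V. L. Alev and L. C. Lau. Improved analysis of higher order random walks and applications. *STOC* (2020). arXiv:2001.02827.

[2] N. Berestycki, O. Schramm and O. Zeitouni. Mixing times for random $k$-cycles and coalescence-fragmentation chains. *Ann. Probab.* **39** (2011), 1815–1843.

[3] P. Diaconis and P. Hanlon. Eigen-analysis for some examples of the Metropolis algorithm. *Contemp. Math.* **138** (1992), 99–117.

[4] P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** (1981), 159–179.

[5] F. Gao and J. Quastel. Exponential decay of entropy in the random transposition and Bernoulli–Laplace models. *Ann. Appl. Probab.* **13** (2003), 1591–1600.

[6] P. Hanlon. A Markov chain on the symmetric group and Jack symmetric functions. *Discrete Math.* **99** (1992), 123–140.

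[7] V. Jain and M. Sawhney. Hitting time mixing for the random transposition walk. arXiv:2410.23944.

[8] Y. Jiang. Mixing time of Metropolis chain based on random transposition walk converging to multivariate Ewens distribution. *Ann. Appl. Probab.* **25** (2015), 1581–1615.

[9] T. Kaufman and I. Oppenheim. High order random walks: beyond spectral gap. *Combinatorica* **40** (2020), 245–281.

[10] C. Kipnis and C. Landim. *Scaling Limits of Interacting Particle Systems.* Springer, 1999.

[11] T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. *Ann. Probab.* **26** (1998), 1855–1873.

[12] P. Matthews. A strong uniform time for random transpositions. *J. Theoret. Probab.* **1** (1988), 411–423.

[13] A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. *Selecta Math.* **2** (1996), 581–605.

[14] B. Sagan. *The Symmetric Group*, 2nd ed. Springer, 2001.

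[15] L. Teyssier. Limit profile for random transpositions. *Ann. Probab.* **48** (2020), 2323–2343.

[16] L. Teyssier. Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.
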